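\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\pp}{{\rm p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathscr S}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}

\title[Spectral analysis of NcHO]{Spectral analysis of non-commutative harmonic oscillators: separation of eigenvalues and all crossings}
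\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The whole sequence $E_0\le E_1\le\cdots$ of eigenvalues of the non-commutative harmonic oscillator $Q(\alpha,\beta)$ is considered for all $\alpha,\beta>0$ with $\alpha\beta>1$. We prove that
$$E_{k-1}\le k\,\frac{\sqrt{\alpha\beta(\alpha\beta-1)}}{\alpha+\beta}\le E_k,\qquad k\ge1,$$
and that the two inequalities are either both strict or both equalities. The set of parameters $\alpha<\beta$ with $E_{k-1}=E_k$ is given by an explicit algebraic equation, and it consists of exactly $\lfloor k/4\rfloor$ arcs for odd $k$ and $\lceil k/4\rceil$ arcs for even $k$. The case $k=1$ is the simplicity of the lowest eigenvalue. We also determine which pairs of eigenvalue-curves cross.
\end{abstract}
\maketitle

\section{Introduction}
The non-commutative harmonic oscillator of Parmeggiani and Wakayama \cite{PW} is the operator
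\begin{equation}
Q=Q(\alpha,\beta)=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\otimes\left(-\frac12\frac{d^2}{dx^2}+\frac12x^2\right)
+\begin{pmatrix}0&-1\\1&0\end{pmatrix}\otimes\left(x\frac{d}{dx}+\frac12\right)
\end{equation}
in $\CC^2\otimes L^2(\RR)$; see \cite{P} for the general theory. Our standing assumption is
\begin{equation}\label{ass}
\alpha>0,\qquad\beta>0,\qquad\alpha\beta>1.
\end{equation}
Then $Q$ is positive and self-adjoint with compact resolvent. We list its eigenvalues with multiplicity as $E_0\le E_1\le\cdots$. For $\alpha=\beta$ they are the numbers $\sqrt{\alpha^2-1}\,(n+\half)$, each taken twice. For $\alpha\ne\beta$ no closed formula is known. The basic problem is to locate $E_n$ and to find its multiplicity, for every $n$ and every $(\alpha,\beta)$.

Let us recall what is known. Ichinose and Wakayama \cite{IW} obtained
$$(n+\half)\min\{\alpha,\beta\}\sqrt{1-\tfrac1{\alpha\beta}}\le E_{2n}\le E_{2n+1}\le(n+\half)\max\{\alpha,\beta\}\sqrt{1-\tfrac1{\alpha\beta}}.$$
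For $\alpha\neq\beta$ the width of this window grows linearly in $n$. Hiroshima and Sasaki \cite{HS}, using a criterion of Wakayama \cite{W1}, proved that $E_0$ is simple whenever $\alpha\ne\beta$. They decomposed $Q$ into four operators $Q_{\sigma\pp}$ ($\sigma=\pm$, $\pp=1,2$) with simple eigenvalues $\lambda_{\sigma\pp}(0)<\lambda_{\sigma\pp}(1)<\cdots$, and showed that $\lambda_{+\pp}(n)<\lambda_{-\pp}(n)$ if $\sqrt{\alpha\beta}>1+1/1600000000$. We call the functions $(\alpha,\beta)\mapsto\lambda_{\sigma\pp}(n)$ eigenvalue-curves. Developing Ochiai's description by Heun's equation \cite{O}, Wakayama \cite{W2} proved that all multiplicities are at most two and described the degeneracies within one parity; see \cite{WZ} for a recent summary.

Nakahama \cite{N} showed that the eigenvalue problem of $Q$ is equivalent to that of the two-photon Rabi model, and to a holomorphic differential equation on the disk; see also \cite{HSh}. For that model Emary and Bishop \cite{EB} found exact solutions at crossings of equal parity, and Maciejewski and Stachowiak \cite{MS} at crossings of opposite parity. Both kinds lie on equally spaced baselines and are subject to algebraic constraints. Reyes-Bustos and Wakayama \cite{RW} recently characterized the degenerate eigenvalues by monodromy, also in the presence of a bias term. For the one-photon Rabi model, Batchelor and Li \cite{BL} identified the index of a degenerate level and excluded simple eigenvalues on the baselines above a threshold. Theirs is the closest analogue of our main theorem that we know; it is proved by a different method.

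In this paper we treat all eigenvalues of $Q$ in the whole range \eqref{ass}. Put
\begin{equation}
\Lambda=\frac{\sqrt{\alpha\beta(\alpha\beta-1)}}{\alpha+\beta}.
\end{equation}
Theorem \ref{main} states that for every $k\ge1$
$$\text{either}\quad E_{k-1}<k\Lambda<E_k\quad\text{or}\quad E_{k-1}=E_k=k\Lambda.$$
The numbers $k\Lambda$ correspond to the baselines just mentioned, and their role as the possible degenerate values is not new. What we add is that they separate the entire spectrum and are never simple eigenvalues. Thus $E_n\in[n\Lambda,(n+1)\Lambda]$, and Weyl's law holds with the optimal remainder $1$. In Theorem \ref{arcs} we find the exact number of arcs on which $E_{k-1}=E_k$. It is zero only for $k=1$, which is the theorem of \cite{HS}, and for $k=3$. Theorem \ref{list} lists all pairs of eigenvalue-curves that cross. In particular it removes the restriction on $\alpha\beta$ from the no-crossing result of \cite{HS}.

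The plan is the following. In Section \ref{s2} we embed the four operators $Q_{\sigma\pp}$ in one family of two-sided Jacobi matrices, which is the Floquet problem of a Fuchsian system. In Section \ref{s3} we prove that the Floquet multipliers are distinct and rotate monotonically on the unit circle, and we deduce the main theorem. Section \ref{s4} describes the crossing sets, and Section \ref{s5} the pairs of curves that cross. Section \ref{s6} gives a consequence for the two-photon Rabi model.

\section{Jacobi matrices and a Fuchsian system}\label{s2}
\subsection{Decomposition of $Q(\alpha,\beta)$}
For a spectral parameter $\lambda\in\CC$ we use the notation
\begin{equation}
\ep=\frac1{\sqrt{\alpha\beta}},\quad\omega=\sqrt{1-\ep^2},\quad\kappa=\frac{\beta-\alpha}{\alpha+\beta},\quad s=\frac\lambda{2\Lambda},\quad\Delta=\kappa s.
\end{equation}
The pair $(\ep,\kappa)\in(0,1)\times(-1,1)$ is a system of analytic coordinates on the region \eqref{ass}, and
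\begin{equation}\label{sD}
\lambda/\alpha=\omega(s+\Delta),\qquad\lambda/\beta=\omega(s-\Delta).
\end{equation}
Let $\mu_+=\frac12$ and $\mu_-=\frac32$. For $\mu=\mu_\pm$ let $L_\mu$ be the Jacobi matrix in $\ell^2(\NN_0)$ with diagonal entries $2n+\mu$ and off-diagonal entries $-\frac\ep2\,l_\mu(n)$, where
$$l_\mu(n)=\sqrt{(2n+\mu+\half)(2n+\mu+\tfrac32)}.$$
It is the matrix of the positive operator $\frac12\bigl(-(1+\ep)\frac{d^2}{dx^2}+(1-\ep)x^2\bigr)$ in the even or odd Hermite functions. Put
$$W_1=\diag(\alpha^{-1},\beta^{-1},\alpha^{-1},\dots),\qquad W_2=\diag(\beta^{-1},\alpha^{-1},\beta^{-1},\dots).$$
The following is the only earlier result on the spectrum of $Q$ that our proofs use.

\begin{proposition}[{\cite[Section 2]{HS}}]\label{dec}
We have $Q=\bigoplus_{\sigma=\pm,\,\pp=1,2}Q_{\sigma\pp}$, where $Q_{+\pp}$ acts on even and $Q_{-\pp}$ on odd functions. The operator $Q_{\sigma\pp}$ is unitarily equivalent to $W_\pp^{-1/2}L_{\mu_\sigma}W_\pp^{-1/2}$, and its eigenvalues are simple.
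\end{proposition}

Thus $\lambda$ is an eigenvalue of $Q_{\sigma\pp}$ if and only if $L_{\mu_\sigma}-\lambda W_\pp$ has a nontrivial kernel.

\subsection{Two-sided Jacobi matrices}
Let $\nu\in\RR$. For $n\in\ZZ$ set
$$t_n=\nu+2n,\qquad a_n=\tfrac\ep2(t_n+\tfrac32),\qquad b_n=\tfrac\ep2(t_n+\half),$$
and define
$$(K_\nu c)_n=t_nc_n-a_nc_{n+1}-b_{n-1}c_{n-1},\qquad (Wc)_n=\begin{cases}c_n/\alpha,&n\text{ even},\\c_n/\beta,&n\text{ odd}.\end{cases}$$
We write $\cS$ for the space of rapidly decreasing sequences, and consider the equation
\begin{equation}\label{rec}
(K_\nu-\lambda W)c=0.
\end{equation}
If $\nu\notin\half+\ZZ$, then $a_nb_n\ne0$ for all $n$, and we call $\ZZ$ a block. If $\nu\in\half+\ZZ$, then $a_nb_n=0$ for exactly one $n$, namely the largest $n$ with $t_n<0$. In this case the blocks are the half-lines $I_\pm=\{n\mid\pm t_n>0\}$, and $K_\nu$ is block triangular. The submatrix of $K_\nu$ on a block $I$ is denoted by $K_I$.

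\begin{lemma}\label{def}
Let $\nu\in\RR$ and $\lambda\in\CC$, and let $c\in\cS$ be a nonzero solution of \eqref{rec}. Then
\begin{enumerate}
\item $\lambda$ is real;
\item every solution in $\cS$ is a multiple of $c$;
\item there is no $d\in\cS$ with $(K_\nu-\lambda W)d=Wc$.
\end{enumerate}
Moreover, for $\nu\in\half+\ZZ$, the matrix $K_{I_\pm}-\lambda W$ is injective on $\cS$ unless $\pm\lambda>0$.
\end{lemma}
\begin{proof}
We first prove (1)--(3) with $K_\nu$ replaced by $K_I$ for a block $I$. Choose real numbers $m_n\ne0$, $n\in I$, with $m_na_n=m_{n+1}b_n$ whenever $n,n+1\in I$. Since $a_n/b_n=1+O(1/|n|)$, the sequences $|m_n|^{\pm1}$ are polynomially bounded. Both $K_I$ and $W$ are symmetric on $\cS$ for the Hermitian form $[c,d]=\sum_{n\in I}m_n\overline{c_n}d_n$. The numbers $m_n$ and $m_{n+1}$ have opposite signs exactly when $-\frac32<t_n<-\frac12$.

Suppose that $|t_n|<\half$ for some $n$. Then no $t_n$ lies in $[-\frac32,-\frac12]$, so we may take all $m_n>0$. Hence $[c,Wc]>0$.

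Suppose instead that $|t_n|\ge\half$ for all $n$. Then $m_n$ changes sign exactly where $t_n$ does, so we may take all $m_nt_n>0$. We have
$$2|m_na_n||c_n||c_{n+1}|\le|m_nb_n||c_n|^2+|m_{n+1}a_n||c_{n+1}|^2$$
and $|b_n|+|a_{n-1}|=\frac\ep2(|t_n+\half|+|t_n-\half|)=\ep|t_n|$. Therefore
\begin{equation}\label{pos}
\lambda[c,Wc]=[c,K_Ic]\ge(1-\ep)\sum_{n\in I}m_nt_n|c_n|^2>0.
\end{equation}

In both cases $[c,Wc]\ne0$. Hence $\lambda=[c,K_Ic]/[c,Wc]$ is real, and a sequence $d$ as in (3) would give the contradiction $[c,Wc]=[(K_I-\lambda W)c,d]=0$. If $\tilde c\in\cS$ is a second solution, the Wronskian $m_na_n(c_n\tilde c_{n+1}-c_{n+1}\tilde c_n)$ is constant and tends to zero. This gives (2). For $I=I_\pm$ we have $\pm[c,Wc]>0$, so \eqref{pos} gives $\pm\lambda>0$. This is the last assertion.

It remains to pass from the blocks to $K_\nu$ when $\nu\in\half+\ZZ$. Name the two blocks $I'$ and $I''$ so that the sequences supported in $I'$ form an invariant subspace. At least one of $K_{I'}-\lambda W$ and $K_{I''}-\lambda W$ is injective. If the second is, then all solutions, and any $d$ as in (3), are supported in $I'$. If the first is, then restriction to $I''$ is injective on solutions, and it carries \eqref{rec} and the equation in (3) to the same equations for $K_{I''}$. In either case (1)--(3) follow from the case of one block.
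\end{proof}

\subsection{Floquet multipliers}
Define $r\in(0,1)$ by $\ep=2r/(1+r^2)$, so that $\omega=(1-r^2)/(1+r^2)$. Let
$$H_\pm=\frac1\omega\left(2z\frac d{dz}+\frac12\mp\ep\Bigl((1+z^2)\frac d{dz}+\frac z2\Bigr)\right),$$
and consider the system
\begin{equation}\label{sys}
(H_+-s)u=\Delta v,\qquad(H_--s)v=\Delta u
\end{equation}
for $F=(u,v)^T$. Systems of this kind were introduced for $Q$ in \cite{O,N}. We shall study its multivalued solutions on an annulus. Let $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $2z-\ep(1+z^2)=2(z-r)(1-rz)/(1+r^2)$, the system reads
\begin{equation}\label{fuchs}
F'=\cA F,\qquad\cA(z)=\sum_{j=1}^4\frac{R_j}{z-z_j},\qquad(z_1,z_2,z_3,z_4)=(r,-r,r^{-1},-r^{-1}),
\end{equation}
where
$$R_1=\frac12\begin{pmatrix}s-\half&\Delta\\0&0\end{pmatrix},\quad R_3=-\frac12\begin{pmatrix}s+\half&\Delta\\0&0\end{pmatrix},\quad R_2=SR_1S,\quad R_4=SR_3S.$$
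Note that $\sum_jR_j=-\half$ and $\cA(-z)=-S\cA(z)S$. By the latter identity,
$$(MF)(z)=e^{i\pi/4}SF(e^{i\pi}z)$$
defines an operator $M$ on the two-dimensional space of solutions on the universal cover of the annulus $r<|z|<r^{-1}$. We call its eigenvalues the multipliers. Let $\Phi$ be the fundamental matrix with $\Phi(1)=1$, and identify a solution with its value at $1$. Then $M=e^{i\pi/4}S\Phi(e^{i\pi})$ is entire in $\lambda$ and jointly analytic in $(\lambda,\alpha,\beta)$. By Liouville's formula $\det\Phi$ is a constant multiple of $(z^2-r^2)^{(s-1/2)/2}(1-r^2z^2)^{-(s+1/2)/2}$. Hence
\begin{equation}\label{det}
\det M=-e^{i\pi s}.
\end{equation}
If $\Delta=0$, then $u$ and $v$ are multiples of $(z\mp r)^{(s-1/2)/2}(1\mp rz)^{-(s+1/2)/2}$, so $M^2=e^{i\pi s}$. Together with \eqref{det} this shows that
\begin{equation}\label{free}
\text{the multipliers are $\pm e^{i\pi s/2}$ if $\alpha=\beta$ or $\lambda=0$.}
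\end{equation}

\begin{lemma}\label{floq}
Let $\nu\in\RR$ and $\theta=\frac\nu2-\frac14$. The formulas
\begin{equation}\label{series}
u=\sum_{n\in\ZZ}c_nz^{\theta+n},\qquad v=\sum_{n\in\ZZ}(-1)^nc_nz^{\theta+n}
\end{equation}
give a bijection between the solutions $c\in\cS$ of \eqref{rec} and $\ker(M-e^{i\pi\nu/2})$. Every polynomially bounded solution of \eqref{rec} belongs to $\cS$.
\end{lemma}
\begin{proof}
By Laurent expansion, a holomorphic $F$ satisfies $e^{i\pi/4}SF(e^{i\pi}z)=e^{i\pi\nu/2}F(z)$ if and only if it has the form \eqref{series}, and then $c\in\cS$. We have $t_n=2(\theta+n)+\half$, $a_n=\ep(\theta+n+1)$ and $b_n=\ep(\theta+n+\half)$. By \eqref{sD}, $\lambda W$ is multiplication by $\omega(s+(-1)^n\Delta)$. So \eqref{rec} is \eqref{sys} written in coefficients. Finally, if $c$ is a polynomially bounded solution, then \eqref{series} is a distributional solution of \eqref{fuchs} along $|z|=1$. The system has no singularity there, so this is a classical solution, and it extends to the cover of the annulus.
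\end{proof}

Put $\nu_{+1}=\frac12$, $\nu_{-1}=\frac32$, $\nu_{+2}=\frac52$ and $\nu_{-2}=\frac72$.

\begin{lemma}\label{eig}
A number $\lambda>0$ is an eigenvalue of $Q_{\sigma\pp}$ if and only if $e^{i\pi\nu_{\sigma\pp}/2}$ is a multiplier.
\end{lemma}
\begin{proof}
Let $\nu=\nu_{\sigma\pp}$. Conjugate each block by $\diag(|m_n|^{1/2})$ and number it from its endpoint. Then $K_{I_+}-\lambda W$ becomes $L_{\mu_\sigma}-\lambda W_\pp$. The block $K_{I_-}-\lambda W$ becomes $-(L_{2-\mu_\sigma}+\lambda W_{3-\pp})$, which has a bounded inverse.

If $e^{i\pi\nu/2}$ is a multiplier, then \eqref{rec} has a nonzero solution in $\cS$. By triangularity so does the equation on $I_+$, and this gives an eigenvector of $Q_{\sigma\pp}$. Conversely, an eigenvector gives a polynomially bounded solution on $I_+$. If the sequences supported in $I_+$ form an invariant subspace, we extend it by zero. Otherwise the rows in $I_+$ do not involve $c|_{I_-}$, and the other rows read $(K_{I_-}-\lambda W)c|_{I_-}=h$ with a finitely supported $h$. This equation has a polynomially bounded solution. In both cases Lemma \ref{floq} applies.
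\end{proof}

\section{Separation of the eigenvalues of $Q(\alpha,\beta)$}\label{s3}
Let $N(\lambda)=\#\{n\mid E_n\le\lambda\}$. The main theorem is as follows.

\begin{theorem}\label{main}
For all $(\alpha,\beta)$ satisfying \eqref{ass} and all $k\ge1$,
$$\text{either}\quad E_{k-1}<k\Lambda<E_k\quad\text{or}\quad E_{k-1}=E_k=k\Lambda.$$
In particular $n\Lambda\le E_n\le(n+1)\Lambda$ for all $n\ge0$. An eigenvalue is double if it is an integer multiple of $\Lambda$, and simple otherwise. Moreover
\begin{equation}\label{weyl}
-1<N(\lambda)-\lambda/\Lambda\le1,\qquad\lambda\ge0.
\end{equation}
\end{theorem}

Neither constant in \eqref{weyl} can be improved, since $N$ jumps from $k-1$ to $k+1$ at a double eigenvalue $k\Lambda$.

The theorem rests on the next proposition. Locating multipliers by moving $\lambda$ off the real axis is an idea from Krein's theory of periodic Hamiltonian systems \cite{YS}. Here the definiteness that it requires is supplied by Lemma \ref{def}.

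\begin{proposition}\label{phase}
There are real-valued analytic functions $\varphi_1,\varphi_2$ of $\lambda\in\RR$ and $(\alpha,\beta)$, vanishing at $\lambda=0$, such that the multipliers are $e^{i\pi\varphi_1/2}$ and $-e^{i\pi\varphi_2/2}$. They satisfy
\begin{equation}\label{ph}
\varphi_1+\varphi_2=\lambda/\Lambda,\qquad|\varphi_1-\varphi_2|<2,\qquad\partial_\lambda\varphi_1>0,\qquad\partial_\lambda\varphi_2>0.
\end{equation}
\end{proposition}
\begin{proof}
By Lemmas \ref{def}(1) and \ref{floq}, no multiplier has modulus one when $\im\lambda\ne0$. The set of $(\lambda,\alpha,\beta)$ with $\im\lambda>0$ is connected. Comparing with \eqref{free} at $\alpha=\beta$, we see that both multipliers have modulus less than one on this set. In the same way both have modulus greater than one when $\im\lambda<0$. By continuity both have modulus one for real $\lambda$.

We next show that they are distinct for real $\lambda$. Put $g(\lambda)=ie^{i\pi s/2}$ and $T(\lambda)=\tr M/(2g)$. By \eqref{det}, $M/g$ has determinant one, so $T$ maps $\RR$ into $[-1,1]$. Suppose that $\rho=e^{i\pi\nu/2}$ is a double multiplier at $\lambda_0\in\RR$. Then $T(\lambda_0)=\pm1$ and $\rho=\pm g(\lambda_0)$, and $T'(\lambda_0)=0$ because $\lambda_0$ is an extremum. Hence
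$$\chi(\lambda)=\det(M(\lambda)-\rho)=(\rho\mp g)^2+2\rho g\,(\pm1-T)=O\bigl((\lambda-\lambda_0)^2\bigr).$$
By Lemma \ref{def}(2), $M(\lambda_0)-\rho$ has rank one, so its adjugate is not zero. Choose $e\in\CC^2$ such that $f(\lambda)=\operatorname{adj}(M(\lambda)-\rho)\,e$ does not vanish at $\lambda_0$, and let $F_\lambda=\Phi f(\lambda)$. Then
$$e^{i\pi/4}SF_\lambda(e^{i\pi}z)-\rho F_\lambda(z)=\chi(\lambda)\Phi(z)e.$$
So at $\lambda_0$ both $F_\lambda$ and $\partial_\lambda F_\lambda$ have the form \eqref{series}, with coefficients $c\ne0$ and $d$ in $\cS$. Differentiating \eqref{sys} in $\lambda$ gives $(K_\nu-\lambda_0W)d=Wc$. This contradicts Lemma \ref{def}(3).

The multipliers are therefore analytic, and they equal $\pm1$ at $\lambda=0$ by \eqref{free}. This defines $\varphi_1$ and $\varphi_2$. The first relation in \eqref{ph} follows from \eqref{det}. The second holds because $\varphi_1-\varphi_2$ vanishes at $\lambda=0$ and, the multipliers being distinct, never equals $\pm2$. Finally, near a real point $\lambda_0$ each $\varphi_q$ is holomorphic in $\lambda$, with $\im\varphi_q>0$ for $\im\lambda>0$. So the leading term $C(\lambda-\lambda_0)^n$ of $\varphi_q(\lambda)-\varphi_q(\lambda_0)$ must have $n=1$ and $C>0$.
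\end{proof}

By \eqref{ph}, each $\varphi_q$ is an increasing bijection of $(0,\infty)$. For $q=1,2$ and $m\in\NN_0$ define $\xi_q(m)>0$ by
$$\varphi_q(\xi_q(m))=m+\half.$$

\begin{theorem}[Exact quantization]\label{quant}
Let $m=2n$ for $\sigma=+$ and $m=2n+1$ for $\sigma=-$. Then
\begin{equation}\label{label}
\lambda_{\sigma\pp}(n)=\begin{cases}\xi_1(m),&n+\pp\text{ odd},\\\xi_2(m),&n+\pp\text{ even}.\end{cases}
\end{equation}
Thus the spectrum of $Q$, with multiplicity, is the union of the two strictly increasing sequences $\xi_1$ and $\xi_2$. If $\xi_1(m)=\xi_2(m')$, then $|m-m'|\le1$ and the common value is $(m+m'+1)\Lambda$.
\end{theorem}
\begin{proof}
By Lemma \ref{eig}, $\lambda>0$ is an eigenvalue of $Q_{\sigma\pp}$ if and only if $\varphi_1(\lambda)$ or $\varphi_2(\lambda)+2$ is congruent to $\nu_{\sigma\pp}$ modulo $4$. From $|\varphi_1-\varphi_2|<2$ we get $\xi_1(m)<\xi_2(m+2)$ and $\xi_2(m)<\xi_1(m+2)$. So the eigenvalues of $Q_{+1}$ are $\xi_1(0)<\xi_2(2)<\xi_1(4)<\cdots$, and those of $Q_{-1}$ are $\xi_1(1)<\xi_2(3)<\xi_1(5)<\cdots$. For $\pp=2$ the roles of $\xi_1$ and $\xi_2$ are exchanged. Each is a simple eigenvalue of its own $Q_{\sigma\pp}$ by Proposition \ref{dec}. The last assertion follows from \eqref{ph}.
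\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{quant},
$$N(\lambda)=\lfloor\varphi_1(\lambda)+\half\rfloor+\lfloor\varphi_2(\lambda)+\half\rfloor,\qquad\lambda\ge0.$$
The two numbers $\varphi_q(\lambda)+\half$ are positive and have sum $\lambda/\Lambda+1$. This gives \eqref{weyl}. At $\lambda=k\Lambda$ the sum is $k+1$, so either neither or both are integers. In the first case $k\Lambda$ is not an eigenvalue and $N(k\Lambda)=k$, that is, $E_{k-1}<k\Lambda<E_k$. In the second case $k\Lambda$ is a double eigenvalue and $N(k\Lambda)=k+1$, that is, $E_{k-1}=E_k=k\Lambda$.
\end{proof}

\section{Crossing sets}\label{s4}
Exchanging $\alpha$ and $\beta$ only exchanges $\pp=1$ and $\pp=2$. So we assume $\alpha<\beta$ and study
$$\Gamma_k=\{(\alpha,\beta)\mid0<\alpha<\beta,\ \alpha\beta>1,\ E_{k-1}=E_k\}.$$
By Theorem \ref{main}, this is the set where $k\Lambda$ is an eigenvalue. In this section $\lambda=k\Lambda$, so $s=k/2$ and $0<\Delta<s$.

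For odd $k$ write $s=2\ell+\mu$ with $\ell=\lfloor k/4\rfloor$ and $\mu\in\{\frac12,\frac32\}$. Let $D=\diag(2\ell-2n)_{0\le n<\ell}$, and let $G$ be the $\ell\times\ell$ Jacobi matrix with
$$G_{nn}=s-\omega^{-2}(1+\ep^2)(2n+\mu),\qquad G_{n,n+1}=G_{n+1,n}=-\omega^{-2}\ep\,l_\mu(n).$$
For even $k$ define polynomials in $(X,y)$ by $P_0=1$, $P_1=X$ and
$$P_{j+1}=XP_j-h_jP_{j-1},\qquad h_j=\begin{cases}-\bigl((s-j)^2-\frac14\bigr)y^2,&j\text{ odd},\\ s^2-(s-j)^2,&j\text{ even}.\end{cases}$$
Put $P=P_s+sP_{s-1}$ if $s$ is even, and $P=P_s+\frac y2P_{s-1}$ if $s$ is odd.

\begin{theorem}\label{arcs}
\begin{enumerate}
\item For odd $k$, the set $\Gamma_k$ is given by $\det(\Delta^2-DG)=0$, the empty determinant being $1$. It has exactly $\lfloor k/4\rfloor$ connected components.
\item For even $k$, the set $\Gamma_k$ is given by $P(\Delta,\omega^{-1})P(-\Delta,\omega^{-1})=0$. It has exactly $\lceil k/4\rceil$ connected components.
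\end{enumerate}
Every component is a nonsingular analytic open arc.
\end{theorem}

Algebraic constraints of these two types appear in \cite{PW,EB,MS,RW}. We derive them here because the count of components needs them in this form, and as necessary and sufficient conditions.

\subsection{Odd $k$}
\begin{proof}[Proof of Theorem \ref{arcs}(1)]
On $\Gamma_k$ we have $k\Lambda=\xi_1(m)=\xi_2(m)$ with $m=(k-1)/2$. Hence both eigenvectors have the parity $\sigma$ for which $\mu_\sigma=\mu$. Put $\Theta=\diag((-1)^n)$, $\mathsf H_+=L_\mu/\omega$ and $\mathsf H_-=\Theta\mathsf H_+\Theta$. By \eqref{sD}, the map $(c,d)\mapsto(c+d,\Theta(c-d))$ identifies $\ker(L_\mu-\lambda W_1)\oplus\ker(L_\mu-\lambda W_2)$ with the space of solutions of
\begin{equation}\label{uv}
(\mathsf H_+-s)u=\Delta v,\qquad(\mathsf H_--s)v=\Delta u.
\end{equation}
On functions of parity $\sigma$ we have $\mathsf H_\pm=\frac12(-\vartheta^{\pm1}\frac{d^2}{dx^2}+\vartheta^{\mp1}x^2)$ with $\vartheta=(1+\ep)/\omega$. A dilation turns these operators into $\frac12(-\frac{d^2}{dx^2}+x^2)$ and $\frac12(-\vartheta^{-2}\frac{d^2}{dx^2}+\vartheta^2x^2)$. In the Hermite basis we then have $\mathsf H_+-s=\diag(2n-2\ell)$, and $s-\mathsf H_-$ is a Jacobi matrix with nonzero off-diagonal entries whose upper left $\ell\times\ell$ corner is $G$.

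In this basis \eqref{uv} forces $v_\ell=0$, and hence $DG\hat v=\Delta^2\hat v$ for $\hat v=(v_n)_{n<\ell}$. A solution with $\hat v=0$ is determined recursively by $u_\ell$. On $\Gamma_k$ the solution space is two-dimensional, so some solution has $\hat v\ne0$ and $\det(\Delta^2-DG)=0$. Conversely, let $DG\hat v=\Delta^2\hat v$ with $\hat v\neq0$. Extend $\hat v$ by zero to $v$ and put $u=\Delta^{-1}(\mathsf H_--s)v$. Then \eqref{uv} holds, so $k\Lambda$ is an eigenvalue.

The matrix $DG$ is similar to the Jacobi matrix $D^{1/2}GD^{1/2}$. Its eigenvalues $\gamma_1(\ep)<\dots<\gamma_\ell(\ep)$ are therefore real, simple and analytic on $(0,1)$. They are less than $s^2$, because $G\le s$ and $D<s$. As $\ep\to0$ we have $G\to D$, so they are positive for small $\ep$. As $\ep\to1$, the matrix $-\omega^2G$ tends to a corner of the operator $2x^2$, which is positive definite; so they are negative near $\ep=1$. Thus each $\gamma_j$ has a zero, and different $\gamma_j$ have different zeros. But $\det(\omega^2G)$ is a nonzero polynomial in $\ep^2$ of degree at most $\ell$. So each $\gamma_j$ has exactly one zero $\ep_j$. The components of $\Gamma_k$ are the $\ell$ graphs $\kappa=\sqrt{\gamma_j(\ep)}/s$, $0<\ep<\ep_j$.
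\end{proof}

\subsection{Even $k$}
Now $s\in\NN$. We put $y=\omega^{-1}\in(1,\infty)$. By Theorem \ref{quant}, at a point of $\Gamma_k$ one eigenvector is even and the other is odd. So $k\Lambda$ is then an eigenvalue of exactly one of $Q_{+1}$ and $Q_{+2}$.

\begin{lemma}\label{poly}
The number $k\Lambda$ is an eigenvalue of $Q_{+\pp}$ if and only if $P((-1)^{\pp-1}\Delta,y)=0$. The roots of $P(\cdot,1)$ are the $s$ distinct numbers
\begin{equation}\label{roots}
(-1)^n(2n+\half-s),\qquad n=0,\dots,s-1.
\end{equation}
\end{lemma}
\begin{proof}
For $\nu=\nu_{+\pp}$ we have $a_n=0$ at the end of $I_-$, so by Lemma \ref{def} a solution of \eqref{rec} in $\cS$ vanishes on $I_-$. Then \eqref{series} is a power series and $v(z)=(-1)^{\pp-1}u(-z)$. Put $(Bu)(z)=((H_+-s)u)(-z)$. By Lemmas \ref{floq} and \ref{eig}, $k\Lambda$ is an eigenvalue of $Q_{+\pp}$ if and only if
\begin{equation}\label{Bu}
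Bu=(-1)^{\pp-1}\Delta u
\end{equation}
has a nonzero solution holomorphic in $|z|<r^{-1}$.

Let $e_\tau=(1-rz)^{(\tau-1/2)/2}(1+rz)^{(-\tau-1/2)/2}$. Differentiation gives $H_+e_\tau=-\tau e_\tau+y(\tau+\half)e_{\tau+2}$, and hence
\begin{equation}\label{Be}
Be_\tau=-(\tau+s)e_{-\tau}+y(\tau+\half)e_{-\tau-2}.
\end{equation}
So the span $U$ of $e_{-s},e_{-s+2},\dots,e_{s-2}$ is invariant under $B$. In the order $e_{-s}$, $e_{s-2}$, $e_{-s+2}$, $e_{s-4},\dots$ the matrix of $B|_U$ is tridiagonal, and the products of opposite off-diagonal entries are $h_1,\dots,h_{s-1}$. Its diagonal vanishes except for the last entry, which is $-s$ for even $s$ and $-y/2$ for odd $s$. Hence $\det(X-B|_U)=P(X,y)$.

With $\delta=(s+\half)/2$, the space $U$ also has the basis
\begin{equation}\label{basis}
(1-rz)^{-\delta}(1+rz)^{1-\delta}z^n,\qquad n=0,\dots,s-1.
\end{equation}
In this basis the matrix of $B$ is continuous at $r=0$, where $Bz^n=(-1)^n(2n+\half-s)z^n$. This proves \eqref{roots}. These numbers have distinct absolute values because $2s$ is even.

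It remains to show that a holomorphic solution $u\ne0$ of \eqref{Bu} lies in $U$. Let $F$ be the corresponding solution of \eqref{fuchs}. Since $\sum R_j=-\half$, every solution is $z^{-1/2}$ times a function holomorphic at $\infty$, so the monodromy along a large circle is $-1$. Choose simple positive loops around $z_3$ and $z_4$ in $|z|>r$ which, together with the unit circle, compose to a large circle. Since $F$ is single-valued on the unit circle, their monodromies satisfy $M_3M_4F=-F$.

The exponents at $z_3$ and $z_4$ are $0$ and $-\delta\notin\ZZ$. Thus $M_3-1$ and $M_4-1$ have rank one, and $\det M_3M_4=e^{-4\pi i\delta}=-1$. So the second eigenvalue of $M_3M_4$ is $1$; let $\tilde F$ be an eigenvector for it.

Suppose that $M_4\tilde F=\tilde F$. Then also $M_3\tilde F=\tilde F$, so $z^{1/2}\tilde F$ is holomorphic on $\{|z|>r\}\cup\{\infty\}$. The solutions with this property form an $M$-invariant space on which $M^2=-i$. An eigenvector of $M$ in this space has an expansion \eqref{series} with $\nu\in\half+\ZZ$ and $c$ supported in $I_-$. Since $\lambda>0$, this contradicts the last assertion of Lemma \ref{def}.

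Hence $(M_4-1)\tilde F=(M_3^{-1}-1)\tilde F\ne0$, and $M_3-1$ and $M_4-1$ have the same range. This line contains
$$(M_3-1)M_4F+(M_4-1)F=-2F.$$
So $F$ is the solution with exponent $-\delta$ at both $z_3$ and $z_4$. At $z_4$ its leading coefficient lies in $\Ran R_4$, and thus has first component zero. Therefore $(1-rz)^\delta(1+rz)^{\delta-1}u$ is entire. It is $O(|z|^{s-1})$ at infinity, so $u\in U$ by \eqref{basis}.
\end{proof}

The next lemma excludes singular points and closed components. It is modelled on the local injectivity of the monodromy map for projective structures \cite{He}, but we prove it directly.

\begin{lemma}\label{crit}
For fixed $s>0$, the function $\varphi_1$ of $(\Delta,r)\in(0,s)\times(0,1)$ has no critical point.
\end{lemma}
\begin{proof}
Let $\varphi$ be $\varphi_1$ or $\varphi_2$, let $\Pi_0$ be the corresponding spectral projection of $M$, and put $\Pi=\Phi\Pi_0\Phi^{-1}$. Then $\Pi$ is single-valued on the annulus and
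\begin{equation}\label{Pi}
\Pi'=[\cA,\Pi],\qquad\Pi(-z)=S\Pi(z)S.
\end{equation}
The solutions of \eqref{Pi} correspond to the matrices commuting with $M$. As the multipliers are distinct, they are the linear combinations of $1$ and $\Pi$. For the derivative $\partial$ in any parameter we have $\frac{i\pi}2\partial\varphi=\tr(\Pi_0M^{-1}\partial M)$, and $M^{-1}\partial M$ is the integral of $\Phi^{-1}(\partial\cA)\Phi$ over the upper unit semicircle. By symmetry,
\begin{equation}\label{var}
\partial\varphi=\frac1{\pi i}\oint_{|z|=1}\tr(\Pi\,\partial\cA)\,dz.
\end{equation}

Split the Laurent series as $\Pi=\Pi^++\Pi^-$, where $\Pi^-$ contains the negative powers. Both parts have the symmetry in \eqref{Pi}. Put $Y_j=\Pi^+(z_j)$ for $j=1,2$ and $Y_j=-\Pi^-(z_j)$ for $j=3,4$. Then $Y_j=\frac1{2\pi i}\oint\Pi\,(z-z_j)^{-1}dz$, $Y_2=SY_1S$ and $Y_4=SY_3S$. By \eqref{var},
$$\partial_\Delta\varphi=2\bigl((Y_1)_{21}-(Y_3)_{21}\bigr).$$

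Suppose that we are at a critical point. Replace $\Pi^\pm$ by $\Pi^\pm\mp(Y_1)_{21}S$ and redefine the $Y_j$ as the values of the new $\pm\Pi^\pm$. This keeps the symmetry and the differences $Y_j-Y_l$, and it makes both $Y_1$ and $Y_3$ upper triangular. The function
$$V=[\cA,\Pi^+]-(\Pi^+)'=-[\cA,\Pi^-]+(\Pi^-)'$$
is rational. It has at most simple poles at the $z_j$, with residues $V_j=[R_j,Y_j]$, and it is $O(z^{-2})$ at infinity. Hence $\sum V_j=0$. The matrices $V_1$ and $V_3$ are strictly upper triangular, $V_2=SV_1S$ and $V_4=SV_3S$. So $V_1=-V_3=\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$ for some $b\in\CC$.

Write $\dot z_j=dz_j/dr$, so that $\partial_r\cA=\sum_j\dot z_jR_j(z-z_j)^{-2}$. We integrate by parts in \eqref{var} and use \eqref{Pi}. This gives
\begin{align*}
\partial_r\varphi&=2\sum_{j\ne l}\frac{\dot z_j}{z_j-z_l}\tr\bigl(R_j[R_l,Y_j-Y_l]\bigr)\\
&=-2\sum_{j\ne l}\frac{\dot z_j-\dot z_l}{z_j-z_l}\tr(R_lV_j)=-\frac{4b\Delta\omega}r.
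\end{align*}
In the last step, $\tr(R_lV_j)$ equals $b\Delta/2$ for $\{j,l\}=\{1,2\},\{3,4\}$, where the quotient is $1/r$ and $-1/r$ respectively. It equals $-b\Delta/2$ for $\{j,l\}=\{1,4\},\{2,3\}$, where the quotient is $-\omega/r$, and it vanishes otherwise.

Thus $b=0$ and $V=0$. So $\Pi^+$ and $\Pi^-$ both solve \eqref{Pi}, and at least one of them is not a multiple of $1$. It follows that $\Pi$ extends holomorphically either to $|z|<r^{-1}$ or to $\{|z|>r\}\cup\{\infty\}$.

In the first case $\Pi(z_1)$ commutes with $R_1$ by \eqref{Pi}, so it preserves the line $\Ran R_1=\CC(1,0)^T$. After passing to the other multiplier if necessary, which replaces $\Pi$ by $1-\Pi$, we may assume that $\Pi(z_1)$ annihilates this line. Now differentiate in $\lambda$ with $(\alpha,\beta)$ fixed. The range of $\partial_\lambda R_1$ lies in the same line, so $\Pi(z_1)\partial_\lambda R_1=0$. By symmetry $\Pi(z_2)\partial_\lambda R_2=0$. Then \eqref{var} and the residue theorem give $\partial_\lambda\varphi=0$, contrary to \eqref{ph}. The second case is the same with $z_3$ and $z_4$, since $\partial_\lambda\cA=O(z^{-2})$ at infinity.
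\end{proof}

\begin{lemma}\label{side}
Consider the half-lines $X=\pm s$, $y\ge1$. For even $s$, $P$ has no zero on them. For odd $s$, it has exactly one zero on them, and there $y>1$ and $\partial_yP\ne0$.
\end{lemma}
\begin{proof}
Put $c_\tau=(\tau+1)^2-\frac14$ and $f_s=s$. For $\tau=s-2,s-4,\dots$, $\tau\ge0$, define
\begin{equation}\label{cf}
w_\tau=\frac{c_\tau y^2}{f_{\tau+2}},\qquad f_\tau=s-\frac{s^2-\tau^2}{s+w_\tau}=\frac{\tau^2+sw_\tau}{s+w_\tau}.
\end{equation}
Then $w_\tau>0$, $0<f_\tau\le s$ and $1/f_\tau\le1/w_\tau+1/s$, the last inequality being strict for $\tau>0$. At $X=\pm s$ the ratios $P_1/P_0,P_2/P_1,\dots$ are $\pm f_s,\pm(s+w_{s-2}),\pm f_{s-2},\dots$. For even $s$ we get $P/P_{s-1}=s\pm(s+w_0)\ne0$. For odd $s$ we get $P/P_{s-1}=y/2\pm f_1$. So we must show that $f_1/y=\half$ has exactly one solution $y\ge1$, which is simple and greater than $1$. This is clear for $s=1$. Let $s\ge3$ be odd.

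We claim that $f_\tau\le\frac32(\tau+1)y$ for $y\ge1$. For $\tau=s$ and $\tau=s-2$ this follows from $f_\tau\le s$. Assume it for $\tau+4$, and put $b=\frac32(\tau+1)y$. Since $(\tau+5)c_\tau\le(\tau+1)c_{\tau+2}$,
$$w_\tau\le\frac{c_\tau f_{\tau+4}}{c_{\tau+2}}+\frac{c_\tau y^2}s\le b+\frac{c_\tau y^2}s.$$
Now $f_\tau$ is increasing in $w_\tau$, and $\tau^2+c_\tau y^2\le b^2$. Hence $f_\tau\le(\tau^2+c_\tau y^2+sb)/(s+b)\le b$, which proves the claim.

In particular $f_3\le\min\{6y,s\}$. Since $c_1=\frac{15}4$,
$$\frac y{f_1}<\frac y{w_1}+\frac ys\le\min\Bigl\{\frac85,\frac{4s}{15y}\Bigr\}+\frac ys.$$
The right side is at most $2$ both for $y\le2s/5$ and for $2s/5\le y\le s$. So $f_1/y>\half$ on $[1,s]$.

Finally let $\eta_\tau=y\,\partial_yf_\tau/f_\tau$. Then $\eta_s=0$ and
$$\eta_\tau=(2-\eta_{\tau+2})\Bigl(\frac{sw_\tau}{\tau^2+sw_\tau}-\frac{w_\tau}{s+w_\tau}\Bigr).$$
The last factor lies in $[0,s/(s+w_\tau)]$, so by induction $0\le\eta_\tau\le2s/(s+w_\tau)\le2$. For $y\ge s$ we have $w_1>s$, and thus $\eta_1<1$. Therefore $f_1/y$ has negative derivative on $[s,\infty)$. It tends to $0$ at infinity, and the lemma follows.
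\end{proof}

\begin{proof}[Proof of Theorem \ref{arcs}(2)]
The equation of $\Gamma_k$ is given by Lemma \ref{poly}. In the rectangle $(\Delta,r)\in(0,s)\times(0,1)$, the set $\Gamma_k$ is the union of the level sets $\varphi_1=s\pm\half$. By Lemma \ref{crit} it is a closed analytic submanifold of dimension one. It has no compact component, since such a curve would enclose an extremum of $\varphi_1$. So every component is an open arc, both ends of which leave all compact subsets of the rectangle.

Let $Z=\{(X,y)\mid|X|<s,\ y>1,\ P(X,y)=0\}$. The recurrence gives $P(0,y)=Cy^s$ with $C>0$, and $P$ has total degree $s$. Hence $Z$ is bounded, and its closure does not meet $X=0$. The points $(X,y)$ and $(-X,y)$ are never both in $Z$, because $k\Lambda$ is not an eigenvalue of both $Q_{+1}$ and $Q_{+2}$. So $\Delta=|X|$ defines a homeomorphism from $Z$ onto $\Gamma_k$.

The limit set of an end of an arc of $Z$ is connected and consists of zeros of $P$ on the boundary of the half-strip $|X|<s$, $y>1$. These zeros are the $s$ points \eqref{roots} on $y=1$, where $|X|<s$ and $\partial_XP\ne0$, and for odd $s$ the one point of Lemma \ref{side}. So each end converges to one of them. By the implicit function theorem, each of them is the limit of exactly one end. The number of ends is therefore $2\lceil s/2\rceil$, and the number of arcs is $\lceil s/2\rceil=\lceil k/4\rceil$.
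\end{proof}

\begin{example}
The sets $\Gamma_1$ and $\Gamma_3$ are empty. Each of $\Gamma_2$, $\Gamma_4$ and $\Gamma_5$ is a single arc:
$$\Gamma_2:\ 2\kappa\omega=1,\qquad\Gamma_4:\ 16\kappa(1-\kappa)\omega^2=3,\qquad\Gamma_5:\ 25\kappa^2\omega^2=8(3\omega^2-1).$$
In particular, for $\alpha\ne\beta$ the eigenvalue $E_1$ is simple except on the curve
$$4(\alpha-\beta)^2(\alpha\beta-1)=\alpha\beta(\alpha+\beta)^2.$$
\end{example}

\section{Crossings and no crossings}\label{s5}
We say that two eigenvalue-curves cross if they take the same value at some point with $\alpha<\beta$.

\begin{theorem}\label{list}
Two distinct eigenvalue-curves cross if and only if they form one of the following pairs:
\begin{enumerate}
\item $\lambda_{\sigma1}(n)$ and $\lambda_{\sigma2}(n)$, with $\sigma=\pm$ and $n\ge1$;
\item $\lambda_{+\pp}(n)$ and $\lambda_{-\pp'}(n)$, with $\pp'\ne\pp$ and $(\pp,n)\ne(1,0)$;
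\item $\lambda_{-\pp}(n)$ and $\lambda_{+\pp}(n+1)$, with $(\pp,n)\ne(1,0)$.
\end{enumerate}
Moreover $\lambda_{+\pp}(n)<\lambda_{-\pp}(n)<\lambda_{+\pp'}(n+1)$ for $\pp'\ne\pp$, all $n\ge0$ and all $(\alpha,\beta)$ satisfying \eqref{ass}.
\end{theorem}
\begin{proof}
By \eqref{label}, the last assertion reads $\xi_q(2n)<\xi_q(2n+1)<\xi_q(2n+2)$. By Theorem \ref{quant}, a crossing has the form $\xi_1(m)=\xi_2(m')$ with $|m-m'|\le1$, and it lies on $\Gamma_k$ with $k=m+m'+1$.

The case $m=m'$ gives pairs of type (1). Such a pair crosses if and only if $\Gamma_{2m+1}\ne\emptyset$. By Theorem \ref{arcs} this means $m\ge2$, that is, $n\ge1$.

The case $|m-m'|=1$ gives pairs of type (2) for $s=k/2=2n+1$, and of type (3) for $s=2n+2$. In both, $\pp$ is the label of the even eigenvalue. By Lemma \ref{poly} the pair crosses if and only if $Z$ contains a point with $(-1)^{\pp-1}X>0$. The simple roots \eqref{roots} persist for $y$ slightly greater than $1$. They include the negative number $\half-s$, and for $s\ge3$ the positive number $s-\frac52$. For $s=1$ and $s=2$ we have $P=X+\frac y2$ and $P=X^2+2X+\frac34y^2$, which do not vanish for $X>0$. So exactly the pairs with $(\pp,n)=(1,0)$ do not cross.
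\end{proof}

\begin{corollary}
The inequality $E_{k-1}<E_k$ holds for all $\alpha\ne\beta$ if and only if $k=1$ or $k=3$. The lowest eigenvalue is the only $E_n$ which is simple for all $\alpha\ne\beta$. For $\alpha<\beta$ it equals $\lambda_{+1}(0)$, so the ground state is even.
\end{corollary}
\begin{proof}
The first two assertions follow from Theorem \ref{arcs}, since every $n\ge1$ equals $k-1$ or $k$ for some even $k\geq2$. By Theorem \ref{quant}, $E_0=\min\{\lambda_{+1}(0),\lambda_{+2}(0)\}$. These two curves do not meet in the connected region $\alpha<\beta$, and on $\Gamma_2$ we have $\lambda_{+2}(0)=\lambda_{-1}(0)>\lambda_{+1}(0)$.
\end{proof}

\section{Concluding remarks}\label{s6}
Theorem \ref{main} carries over to the two-photon Rabi Hamiltonian
$$H=a^*a+\half+g\,\sigma_x(a^2+a^{*2})+d\,\sigma_z,\qquad0<g<\half,\quad d\in\RR,$$
where $a$ is the annihilation operator and $\sigma_x,\sigma_z$ are Pauli matrices. Let $\mathcal E_0\le\mathcal E_1\le\cdots$ be its eigenvalues, and put $\mathcal B_k=\frac k2\sqrt{1-4g^2}$. Then for every $k$ with $\mathcal B_k>|d|$,
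$$\text{either}\quad\mathcal E_{k-1}<\mathcal B_k<\mathcal E_k\quad\text{or}\quad\mathcal E_{k-1}=\mathcal E_k=\mathcal B_k.$$
Indeed, choose $(\alpha,\beta)$ with $\ep=2g$ and $\kappa=-d/\mathcal B_k$, and let $A=\diag(\alpha,\beta)$. As in \cite{N,HSh}, conjugation by $e^{i\pi a^*a/4}$ and a constant diagonal unitary matrix turns $A^{-1/2}(Q-k\Lambda)A^{-1/2}$ into $H-\mathcal B_k$. So $Q-k\Lambda$ and $H-\mathcal B_k$ have the same nullity and the same number of negative eigenvalues. Energies not exceeding $|d|$ do not correspond to any $Q(\alpha,\beta)$, and the argument above says nothing about them.

\end{document}
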